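\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\op}{\operatorname}
\newcommand{\lie}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Euc}{\mathbb{E}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\SLc}{\widetilde{\mathrm{SL}_2}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ks}{\mathfrak{k}_{\mathfrak{s}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\title{Thurston geometries in every dimension,\\ with the full list in dimension 6}
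\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Thurston's maximal model geometries, in every dimension, correspond bijectively to Lie-theoretic data satisfying an arithmetic condition. A variant of the condition decides the existence of compact quotients. We enumerate the data through dimension $6$, where there are $138$ individual geometries and $12$ families. In dimension $5$ the enumeration corrects Geng's list: one entry has no finite-volume quotient, and one geometry is missing.
\end{abstract}

\tableofcontents

\section{Introduction}

Three homogeneous spaces suffice to put a geometric structure on every closed surface, and eight are needed for the pieces of closed $3$-manifolds. The notion behind both counts makes sense in any dimension.

\begin{defn}[\textbf{Geometries}, after \cite{Thu,Fil,G1}]
A \emph{geometry} is a connected, simply connected manifold $M$ with a faithful transitive action of a connected Lie group $G$ whose point stabilizers are compact. Two geometries are \emph{isomorphic} if a diffeomorphism conjugates one group to the other. A geometry is a \emph{model} if a lattice of $G$ acts freely on $M$, and it \emph{has compact quotients} if this lattice can be taken uniform. It is \emph{maximal} if no larger group makes $M$ a geometry.
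\end{defn}

The maximal model geometries were listed by Thurston in dimension $3$ \cite{Thu}, by Filipkiewicz in dimension $4$ \cite{Fil}, and by Geng in dimension $5$ \cite{G1,G2,G3}. All three argue case by case on the isotropy representation. Geng asks for a classification in all dimensions, and points out that the reliance on classifications of solvable Lie algebras is an obstacle to it.

We use neither isotropy representations nor tables of solvable Lie algebras. Instead we describe a geometry by a \emph{datum} $\D$ (Definition~\ref{def:datum}). This consists of a group $P$ with Lie algebra $\lie s\ltimes\lie r$, where $\lie s$ is semisimple with no compact factor and $\lie r$ is solvable with real eigenvalues; a subgroup $J$ with $P/J$ contractible; and a compact fiber $F$ on which $J$ and a compact group $C$ act. The geometry is the bundle $M(\D)=P\times_J F$. The datum is \emph{maximal} if $C$ cannot be enlarged, which is a condition on the fiber alone.

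\begin{thm}[\textbf{Classification in every dimension}]\label{thm:all}
The map $\D\mapsto M(\D)$ is a bijection from isomorphism classes of maximal data satisfying the arithmetic condition of Theorem~\ref{thm:lattice}(i) to isomorphism classes of maximal model geometries. The geometry has compact quotients exactly when the condition of Theorem~\ref{thm:lattice}(ii) holds.
\end{thm}

For contractible geometries $F$ is a point, so no maximality condition remains. The datum is then a triple $(\lie s,\lie r,\zeta)$, where $\zeta$ is a linear map from the center of a maximal compact subalgebra of $\lie s$ to the center of $\lie s\ltimes\lie r$.

Theorem~\ref{thm:all} is a parametrization, not a list. To obtain a list from it one must know the rational nilpotent Lie algebras and the compact homogeneous spaces of the relevant dimensions. This cannot be avoided, since both occur as special cases. We carry out the enumeration through dimension $6$ and no further.

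Names of lower-dimensional geometries follow \cite{G1}, and Section~\ref{sec:rest} gives the datum behind each new name. Call $\lambda\in(\R\smallsetminus 0)^d$ \emph{admissible} if a multiple of it is $(\log|\alpha_1|,\dots,\log|\alpha_d|)$, where the $\alpha_i$ are the roots of a monic integer polynomial with constant term $\pm1$. We take $\lambda$ up to scale and order, and put $\Sol(\lambda)=\R^d\rtimes_{\op{diag}\lambda}\R$. For $d=3$ this family consists of $\Sol^4_0$ and the $\Sol^4_{m,n}$ other than $\Sol^3\times\Euc$.

\begin{thm}[\textbf{Classification of 6-dimensional geometries}]\label{thm:six}
Each maximal model geometry of dimension $6$ occurs exactly once in the following list, and every entry is one.
\begin{enumerate}
\item The compact geometries $S^6$, $\mathbb{CP}^3$, $\op{SO}(5)/(\op{SO}(3)\times\op{SO}(2))$, $\op{SU}(3)/T^2$, $S^4\times S^2$, $\mathbb{CP}^2\times S^2$, $S^3\times S^3$ and $S^2\times S^2\times S^2$.
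\item The products of a compact and a contractible maximal model geometry, of dimensions $(5,1)$, $(4,2)$, $(3,3)$ or $(2,4)$.
\item The twisted sphere bundles
\begin{gather*}
\op{SL}(2,\C),\qquad \op{SO}(4,1)^0/\op{U}(2),\qquad \op{SU}(2,1)/T^2,\qquad T^1\Hyp^3\times\Euc,\\
(\SLc\times_\alpha S^3)\times\Euc\quad(\alpha>0),\qquad
N\times_\R S^3\quad(N=\Heis_3\times\R,\ \Nil^4,\ \Sol^4_1).
\end{gather*}
\item The products of a symmetric space of noncompact type, of dimension $m\geq2$, with a solvable maximal model geometry of dimension $6-m\geq0$.
\item The twisted bundles over symmetric spaces
\begin{gather*}
\SLc\times Y\quad(Y=\Euc^3,\ \Heis_3,\ \Sol^3,\ \Hyp^3,\ \Hyp^2\times\Euc,\ \SLc),\qquad
\widetilde{\op{U}(2,1)/\op{U}(2)}\times\Euc,\\
(\SLc\times_\alpha\SLc)\times\Euc\quad(0<\alpha\leq1),\qquad
N\times_\R\SLc\quad(N=\Heis_3\times\R,\ \Nil^4,\ \Sol^4_1).
\end{gather*}
\item The geometries in which $\lie{sl}_2\R$ acts nontrivially on the radical:
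\begin{enumerate}
\item $T^1\Euc^{1,2}\times\Euc$, \ $\R^3\rtimes\SLc$, \ and $(\R^2\oplus\R^2)\rtimes\op{SL}_2/\op{SO}(2)$;
\item $\F^4\times\Hyp^2$, \ $\F^4\times\Euc^2$, \ $\F^5_a\times\Euc$ for $a=0,1,-1$, \ $(\R^2\rtimes\SLc)\times\Euc$, \ $\Heis_3\rtimes\SLc$, \ and $\op{Sym}^3\R^2\rtimes\op{SL}_2/\op{SO}(2)$.
\end{enumerate}
\item The $34$ simply connected nilpotent Lie groups of dimension $6$.
\item The simply connected solvable Lie groups with the following Lie algebras. Unlisted brackets vanish. Here $\lie n_3$ has $[x_1,x_2]=x_3$, and $\lie n_4$ has also $[x_1,x_3]=x_4$.
\begin{enumerate}
\item $\lie u_0\oplus\langle e_+,e_-\rangle$ with $[u,e_\pm]=\pm\ell(u)e_\pm$ for $u\in\lie u_0=\langle x_1,\dots,x_4\rangle$ and $[e_+,e_-]=z$, where
\[
\begin{array}{l|l}
\lie u_0&(\ell,z)\\ \hline
\R^4&(x_1^*,0),\ (x_1^*,x_4)\\
\lie n_3\oplus\R&(x_1^*,0),\ (x_1^*,x_3),\ (x_1^*,x_4),\ (x_4^*,0),\ (x_4^*,x_3)\\
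\lie n_4&(x_1^*,0),\ (x_1^*,x_4),\ (x_2^*,0),\ (x_2^*,x_4).
\end{array}
\]
\item $\lie u_0\ltimes\R^3$, where $\lie u_0=\R^3$ or $\lie n_3$ acts through a surjection onto $\R\op{diag}\lambda$ with $\lambda$ admissible, or onto all traceless diagonal matrices.
\item $\Sol(\lambda)\times\Euc$ with $d=4$; $\Sol(\lambda)$ with $d=5$; and $\R^4\rtimes\Pi$, where $\Pi$ is a plane of diagonal matrices, taken up to permutation, spanned by the logarithmic embeddings of two units of a quartic number field.
\item $\langle x,z,e_\pm,f_\pm\rangle$ with $[x,e_\pm]=\pm e_\pm$, $[x,f_\pm]=\pm\mu f_\pm$, $[e_+,e_-]=z$, and either
\begin{itemize}
\item $[f_+,f_-]=z$, with $0<\mu\leq1$ and $(1,-1,\mu,-\mu)$ admissible; or
\item $[f_+,f_-]=0$, with $\mu=\log\epsilon'/\log\epsilon$ for real quadratic units $\epsilon,\epsilon'>1$.
\end{itemize}
\item $\langle x,z,e_\pm,f_\pm\rangle$ with $[x,e_\pm]=\pm e_\pm+a_\pm f_\pm$, $[x,f_\pm]=\pm f_\pm$, $[z,e_\pm]=bf_\pm$, and either
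\begin{itemize}
\item $(a_+,a_-,b)=(1,1,0)$, $(0,0,1)$ or $(1,0,1)$, each with $[e_+,e_-]=0$ or $z$; or
\item $(a_+,a_-,b)=(1,1,0)$ with $[e_+,f_-]=[e_-,f_+]=z$.
\end{itemize}
\end{enumerate}
\end{enumerate}
All have compact quotients, except $S^2\times\F^4$, the entries of 6(b), and the entries with irrational $\alpha$.
\end{thm}

\begin{thm}[\textbf{Correction in dimension 5}]\label{thm:five}
The maximal model geometries of dimension $5$ are those of \cite[Thm.~1.2]{G1} with two changes. The entry $A^{-1,-1}_{5,9}$ must be deleted, and the geometry $\F^5_{-1}$ must be added.
\end{thm}

\paragraph{Roadmap.}
Section~\ref{sec:examples} gives examples, including direct explanations of the two corrections. Section~\ref{sec:method} describes the method and collects the results we quote. Sections~\ref{sec:data} and~\ref{sec:lattices} prove Theorem~\ref{thm:all}. Sections~\ref{sec:solv} and~\ref{sec:rest} enumerate the data through dimension $6$, and Section~\ref{sec:related} discusses earlier work.

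\section{Salient examples}\label{sec:examples}

\paragraph{A listed geometry with no finite-volume quotient.}
The group of $A^{-1,-1}_{5,9}$ is $\R^4\rtimes(\R\times\op{SO}(2))$. Here $t\in\R$ acts by $e^{tY}$, where $Y$ has Jordan blocks $(x-1)^2$, $x+1$, $x+1$, and $\op{SO}(2)$ rotates the $(-1)$-eigenspace. A lattice would meet the nilradical $\R^4$ in a lattice \cite[Ch.~III]{Rag}, and would contain an element acting on it by $e^{tY}k$ with $t\neq0$ and $k\in\op{SO}(2)$. The only repeated root of the minimal polynomial of this integer matrix is $e^t$. So $e^t$ is a rational unit, which is impossible.

\paragraph{A missing geometry.}
The geometry $\F^5_a$ is the quotient of $\Heis_3\rtimes\SLc$ by the one-parameter group generated by $h+ac$, where $h$ spans $\lie{so}(2)$ and $c$ spans the center of $\lie n_3$. The automorphism given by a similarity $g$ of $\R^2$ sends $h$ to $\op{sign}(\det g)\,h$ and $c$ to $(\det g)\,c$. It therefore multiplies $a$ by $|\det g|$. The sign of $a$ cannot be changed, and $a=0,1,-1$ give three different geometries (Section~\ref{sec:contractible}).

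\paragraph{A one-sided Jordan block.}
In 8(e) with $(a_+,a_-,b)=(1,0,1)$, the element $x$ has a Jordan block for the eigenvalue $1$ and none for $-1$, just as in $A^{-1,-1}_{5,9}$. This time there is a lattice. Subtracting $z/2$ from $x$ changes $(a_+,a_-)$ to $(\frac12,-\frac12)$, which is proportional to the conjugate pair $(\sqrt2,-\sqrt2)$.

\paragraph{Which fibers can be twisted.}
The twistor spaces of $\Hyp^4$ and $\mathbb{CH}^2$ are maximal geometries, while that of $\Euc^4$ is subsumed by $\Euc^4\times S^2$. This is an instance of a general fact. In a maximal geometry the compact fiber can be twisted only along the subalgebra $\lie j_0$ of Definition~\ref{def:datum}, and this subalgebra is zero for Euclidean space.

\section{Overview of method}\label{sec:method}

Maximality forces the compact symmetries of the radical to act independently of the compact fiber, and this gives the normal form. Borel density then shows that enlarging a group with a lattice changes only its compact part. To decide when there is a lattice, we pass from the radical to its nilshadow, on which a lattice induces a rational structure.

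We write $Z(\cdot)$ for centers. A solvable Lie algebra is \emph{split} if every $\ad x$ has real eigenvalues. Since $\dim G\leq n(n+1)/2$ for a geometry of dimension $n$, every geometry is contained in a maximal one. We use the following standard results.

\begin{description}
\item[(F1)] \cite[Ch.~XV]{Hoc} The maximal compact subgroups of a connected Lie group $G$ are connected and conjugate. A compact subgroup $L$ is maximal if and only if $G/L$ is contractible. In that case $G=\mathcal E\cdot L$, with unique factorization, for a subset $\mathcal E$ invariant under conjugation by $L$. Consequently, subgroups of $L$ that are conjugate in $G$ are conjugate in $L$.
\item[(F2)] \cite{Mos56} A linear algebraic group over $\R$ or $\Q$ is the semidirect product of its unipotent radical and a reductive \emph{Levi subgroup} defined over the same field. The latter can be chosen to contain a given reductive subgroup, and any two are conjugate under the unipotent radical. By a theorem of Chevalley, a linear Lie algebra has the same derived algebra as its algebraic hull.
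\item[(F3)] (Auslander, Wang, Mostow; see \cite[Chs.~III, VIII]{Rag}) Let $\Gamma$ be a lattice in a connected Lie group $G$, and let $G_a$ be generated by the radical and the compact simple factors of a Levi subgroup. Then $\Gamma\cap G_a$ is a virtually polycyclic uniform lattice in $G_a$, and the image of $\Gamma$ in $G/G_a$ is a lattice.
\item[(F4)] (Mostow; see \cite[Ch.~IV]{Rag} and \cite[Appendix]{Bau}) A torsion-free virtually polycyclic group $\Delta$ has an \emph{algebraic hull}. This is a $\Q$-group in which $\Delta$ is a Zariski dense group of rational points, virtually contained in the integral points, and whose unipotent radical contains its own centralizer and has dimension equal to the Hirsch length of $\Delta$. Zariski density and the two properties of the unipotent radical determine the hull over $\R$. Automorphisms of $\Delta$ extend to $\Q$-automorphisms of the hull.
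\item[(F5)] \cite{Mor} An arithmetic subgroup of a semisimple $\Q$-group $\mathbf H$ is a lattice in $\mathbf H(\R)$. Its irreducible factors correspond to the $\Q$-simple factors of $\mathbf H$ that are noncompact over $\R$, and it is uniform if and only if $\mathbf H$ is $\Q$-anisotropic. Every connected semisimple Lie group has a uniform lattice.
\end{description}

\begin{lemma}[\textbf{Density}, after Borel, Furstenberg and Dani \cite{Dan}]\label{lem:density}
Let $\Gamma$ be a lattice in a Lie group $G$, let $\pi$ be a finite-dimensional real representation, and let $x\in\lie g$ act in it with real eigenvalues. Then $\pi(\exp x)$ lies in the Zariski closure of $\pi(\Gamma)$.
\end{lemma}
\begin{proof}
The closure is the stabilizer of a point in the projective space of an algebraic representation. The $G$-orbit of this point carries a finite invariant measure. Since $\exp x$ acts with positive eigenvalues, its recurrent points are fixed. By Poincar\'e recurrence it fixes almost every point of the orbit, and hence every point.
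\end{proof}

\begin{lemma}\label{lem:free}
In the group of a geometry, every lattice has a finite-index subgroup that acts freely.
\end{lemma}
\begin{proof}
Lattices in connected Lie groups are finitely generated, so by Selberg's lemma we may assume that $\Ad\Gamma$ is torsion-free. An element with a fixed point has finite order. It is therefore central, and so it fixes every point.
\end{proof}

\section{Geometries from data}\label{sec:data}

\subsection{The construction}

\begin{defn}[\textbf{Data}]\label{def:datum}
A \emph{datum} $\D=(\lie p,\lie j,F,\rho,C)$ consists of the following.
\begin{enumerate}
\item[(i)] A Lie algebra $\lie p=\lie s\ltimes\lie r$, with $\lie s$ semisimple without compact factors and $\lie r$ split solvable. Let $P=\tilde S\ltimes R$ be the simply connected group, let $\ks$ be the fixed algebra of a Cartan involution of $\lie s$, and let $B$ be the symmetric space of $\lie s$.
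\item[(ii)] A subalgebra $\lie j\subseteq\ks\oplus Z(\lie p)$ projecting onto $\ks$, such that $\lie z_0=\lie j\cap Z(\lie p)$ lies in $[\lie p,\lie p]$. Put $\lie j_0=\lie j\cap[\lie p,\lie p]$, and let $J_0\subseteq J\subseteq P$ be the corresponding connected groups.
\item[(iii)] A closed, connected, simply connected manifold $F$, and an action $\rho$ of $J_0$ on $F$ that is infinitesimally faithful on $\lie z_0$.
\item[(iv)] A compact connected Lie group $C$ of diffeomorphisms of $F$ that commutes with $\rho(J_0)$ and contains $\rho(Z(J_0)^0)$, such that $C\rho(J_0)$ is transitive.
\end{enumerate}
The datum is \emph{maximal} if no larger compact connected group commutes with $\rho(J_0)$. An \emph{isomorphism} of data is an isomorphism of the pairs $(\lie p,\lie j)$, together with a diffeomorphism of the fibers matching the actions $\rho$ and the groups $C$.
\end{defn}

We have $J=J_{ss}\times V$ and $J_0=J_{ss}\times V_0$, where $J_{ss}$ is compact and simply connected and $V_0\subseteq V$ are vector groups. The inclusion $J\subseteq P$ is closed and is a homotopy equivalence. So $X=P/J$ is contractible, and
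\begin{equation}\label{eq:dimX}
\dim X=\dim B+\dim\lie r/\lie z_0 .
\end{equation}
Extend $\rho$ to $J$ in any way with $\rho(V)\subseteq Z(C)^0$, for example trivially on a complement of $V_0$. Let $A$ be a maximal compact connected subgroup of the algebraic group of automorphisms of $\lie p$ that fix $\lie s+\lie j$ pointwise. Set
\[
M(\D)=P\times_JF,\qquad [pj,f]=[p,\rho(j)f].
\]
The group $(P\rtimes A)\times C$ acts by $(q,a,c)[p,f]=[q\,a(p),cf]$. Let $G(\D)$ be its image in the diffeomorphism group, and let $L$ be the stabilizer in $G(\D)$ of the base point of $X$.

\begin{lemma}\label{lem:construction}
\begin{enumerate}
\item[(a)] $M(\D)$ is a geometry, $L$ is a maximal compact subgroup, and $C$ is the identity component of the kernel of the action on $X$. The Lie algebra of $G(\D)$ is $(\lie p\rtimes\lie a)\oplus\lie c$ with $\lie z_0$ identified with $\rho(\lie z_0)$.
\item[(b)] If two Levi subalgebras $\lie s,\lie s'$ of $\lie p$ both satisfy (ii), then an inner automorphism fixing $\lie j$ pointwise carries $\lie s$ to $\lie s'$.
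\item[(c)] Up to isomorphism, the geometry depends only on the isomorphism class of $\D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The space is simply connected and the action is transitive. The group $L$ is the image of $J\times A\times C$. For $v\in V$, the element $v\rho(v)^{-1}$ acts by $[p,f]\mapsto[vpv^{-1},f]$. Since $\Ad V=\Ad\exp Z(\ks)$ is compact, so is $L$, and it is maximal by (F1).

An ideal of $\lie p\rtimes\lie a$ contained in $\lie j\oplus\lie a$ projects to zero in $\lie s$. So it lies in $\lie z_0\oplus\lie a$ and brackets $\lie r$ into $\lie z_0$. An element of $\lie a$ that maps $\lie r$ into $\lie z_0$ is both semisimple and nilpotent, hence zero. Thus the kernel of $\lie p\rtimes\lie a$ on $X$ is $\lie z_0$. This subalgebra acts on $M$ as $\rho(\lie z_0)\subseteq\lie c$ does, and the remaining claims follow.

(b) By Malcev's theorem, $\lie s'=\Ad(r)\lie s$ for some $r\in R$. Let $x\in\ks$, and write an element of $\lie j$ above it as $x+z=x'+z'$ with $x'\in\lie s'$ and $z,z'$ central. Then $x'=\Ad(r)x$. If $\exp x$ is central in $P$, then $\exp x'=\exp x$, so $z=z'$ and $x'=x$. Such elements $x$ span $\ks$, because $\Ad\exp\ks$ is compact.

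(c) The choice of $\lie s$ is immaterial by (b), and that of $A$ by conjugacy of maximal compact subgroups. Two extensions of $\rho$ differ by a homomorphism $\chi\colon J\to Z(C)^0$ that is trivial on $J_0$. Since $\lie j/\lie j_0$ embeds in $\lie p/[\lie p,\lie p]$, it extends to $P$. Averaging its differential makes the extension $A$-invariant. Then $[p,f]\mapsto[p,\chi(p)^{-1}f]$ is an isomorphism between the geometries defined by $\rho$ and by $\rho\chi$.
\end{proof}

If $F$ is a point, then $\lie z_0=0$ and $\lie j$ is the graph of a homomorphism $\ks\to Z(\lie p)$, that is, of a linear map $\zeta\colon Z(\ks)\to Z(\lie p)$. By (b), two such data are isomorphic exactly when the triples $(\lie s,\lie r,\zeta)$ are, where $\lie r$ carries its $\lie s$-action.

\subsection{The normal form}

\begin{prop}\label{prop:normal}
Every maximal geometry $M=G/K$ is isomorphic to $M(\D)$ for a maximal datum $\D$.
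\end{prop}
\begin{proof}
Write $M=\tilde G/\tilde K$ with $\tilde G$ simply connected and $\tilde K$ connected.

\paragraph{Step 1: Split the radical.}
Let $\hat G$ be the identity component of the Zariski closure of $\Ad G$. It acts on $\lie g$ by automorphisms and fixes $Z(\lie g)$ pointwise. By (F2), $\hat G=\hat L\ltimes\hat U$ with $\hat L\supseteq\Ad K$ reductive, and
\[
\hat{\lie l}=\ad(\lie s\oplus\lie c_1)\oplus\hat{\lie e}\oplus\hat{\lie d}.
\]
Here $\lie s\oplus\lie c_1$ is a Levi subalgebra of $\lie g$, with $\lie c_1$ its compact part, and $\hat{\lie e}$ and $\hat{\lie d}$ are the compact and split parts of the center. Choose $\ks$ so that $\ad\lie k\subseteq\ad(\ks\oplus\lie c_1)\oplus\hat{\lie e}$.

The torus $\hat Z$ with Lie algebra $\ad Z(\ks)\oplus\hat{\lie e}$ commutes with $\Ad K$. It therefore moves elements of $\lie k$ only by central elements. Being compact and trivial on $Z(\lie g)$, it fixes $\lie k$ pointwise. So it acts on $M$, fixing the base point and normalizing $G$. The group it generates with $G$ has compact stabilizer $K\hat Z$, and maximality gives $\hat Z\subseteq\Ad K$.

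Hence $Z(\ks)\subseteq\lie k+Z(\lie g)$, and $\hat{\lie e}=\ad\lie e$ for a central subalgebra $\lie e\subseteq\lie k$. The bracket of $\lie e$ with the perfect algebra $\lie s\oplus\lie c_1$ is central, hence zero. The ideal $\lie r^+=\ad^{-1}(\hat{\lie d}+\hat{\lie u})$ is split solvable, and
\[
\lie g=(\lie s\oplus\lie c_1\oplus\lie e)\ltimes\lie r^+,\qquad
\lie e\subseteq\lie k\subseteq\ks\oplus\lie c_1\oplus\lie e\oplus Z(\lie g).
\]

\paragraph{Step 2: Separate the two roles of $\lie c_1$.}
Write elements of $\tilde G$ as $rl$, with $r\in R^+$ and $l$ in the subgroup with Lie algebra $\lie s\oplus\lie c_1\oplus\lie e$. The compact group $C_1$ with Lie algebra $\lie c_1$ acts on $\tilde G$ in two ways:
\[
c*(rl)=(crc^{-1})\,l,\qquad c\cdot(rl)=r\,(cl).
\]
These actions commute, and their composite is left translation. Both commute with right translation by $\tilde K$, so both descend to $M$. The first fixes the base point.

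Together with $\tilde G$ they define an action of a group with Lie algebra $((\lie s\oplus\lie c_1\oplus\lie e)\ltimes\lie r^+)\oplus\lie c_1$. In its effective quotient, the stabilizer is the product of $K$ and the $*$-image of $C_1$, which is compact. By maximality this quotient is $G$. The kernel on Lie algebras meets the radical trivially, since the radical lies in $\lie g$, and so it is a sum of compact simple ideals. Therefore
\[
\lie g=((\lie s\oplus\lie a_1)\ltimes\lie r^+)\oplus\lie c_2,\qquad
\lie a_1\subseteq\lie k\subseteq\ks\oplus\lie a_1\oplus\lie c_2\oplus Z(\lie g).
\]
Here $\lie a_1$ is spanned by $\lie e$ and the $*$-action, and the compact semisimple algebra $\lie c_2$ comes from the other action.

\paragraph{Step 3: Read off the datum.}
Let $T_0$ be the maximal compact subgroup of $Z(G)^0$. The group $L$ generated by $K$, $C_2$, $T_0$ and $\exp[\ks,\ks]$ is compact, since $K$ normalizes the other three. Its Lie algebra is $\lie j^+\oplus\lie a_1\oplus\lie c_2$, where $\lie j^+\subseteq\ks\oplus Z(\lie g)$. By Step 1, $\lie j^+$ projects onto $\ks$, and it meets $Z(\lie g)$ in $\lie t_0$.

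Put $\lie p^+=\lie s\ltimes\lie r^+$ and $\lie z_0=\lie t_0\cap[\lie p^+,\lie p^+]$, and write $\lie t_0=\lie z_0\oplus\lie t_1$. Choose an $\lie a_1$-invariant complement $\lie p\supseteq[\lie p^+,\lie p^+]$ of $\lie t_1$ in $\lie p^+$, and put $\lie j=\lie j^+\cap\lie p$. Then $(\lie p,\lie j)$ satisfies (i) and (ii).

The ideal $\lie p$ and $\lie l$ span $\lie g$, so $P$ is transitive on the simply connected space $G/L$, with stabilizer $J$. Thus $M=P\times_JF$ with $F=L/K$. The fiber $F$ is simply connected because $P/J$ is contractible. The group $C_2T_0$ commutes with $P$, so it acts through $F$, and faithfully. The ideal $\lie a_1\subseteq\lie k$ of $\lie l$ acts trivially on $F$, so it acts on $M$ through automorphisms of $\lie p$ fixing $\lie s+\lie j$.

Let $\rho$ be the action of $J$ on $F$, and put $C=C_2T_0\overline{\rho(V)}$. We obtain a datum $\D$ with $G\subseteq G(\D)$ for a suitable choice of $A$, and maximality gives equality. Finally, by Lemma~\ref{lem:construction}(c) we may take $\rho$ trivial on a complement of $V_0$. Then any enlargement of $C$ commuting with $\rho(J_0)$ would enlarge $G$. So $\D$ is maximal.
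\end{proof}

\subsection{Maximality and uniqueness}

\begin{prop}\label{prop:compare}
Suppose that $G=G(\D)$ and $G'=G(\D')$ act on the same manifold $M$, with $G\subseteq G'$. If $G$ has a lattice and $\D$ is maximal, then $\D\cong\D'$ and $G=G'$.
\end{prop}

The lattice is needed: the group of orientation-preserving affine maps of the line gives a maximal datum whose geometry is subsumed by $\Hyp^2$.

\begin{proof}
Both groups act properly on $M$ and preserve a common metric. So a lattice of $G$ is a lattice of $G'$.

\paragraph{Step 1: The bases and fibers agree.}
The group $G$ is transitive on the contractible space $X'$, with compact stabilizers. By (F1) these are maximal compact. After moving the base point of $X'$, we may assume $L=G\cap L'$, so that $X=X'$. Then $M=G\times_LF=G\times_LF'$. The stabilizers of $L$ on $F$ and on $F'$ are conjugate in $G$, hence in $L$. So we may identify $F$ and $F'$ as $L$-spaces. By Lemma~\ref{lem:construction}(a), $C\subseteq C'$ and $\lie p\cap\lie c'=\lie z_0$.

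\paragraph{Step 2: $\lie p\subseteq\lie p'+\lie c'$.}
The algebra $\lie p'$ is generated by elements with real eigenvalues on $\lie g'$. By Lemma~\ref{lem:density}, $\Ad P'$ lies in the Zariski closure of $\Ad G$, so $[\lie p',\lie g]\subseteq\lie g$.

The image of $\lie g$ in $\lie s'=\lie g'/(\lie r'+\lie a'+\lie c')$ is therefore an ideal. It spans $\lie s'$ together with $\lie k_{\lie s'}$, so it is all of $\lie s'$. The ideals $\lie r+\lie a+\lie c$ and $\lie r'+\lie a'+\lie c'$ contain no noncompact simple subalgebra. Hence the first maps to zero, and $\lie s$ maps isomorphically onto $\lie s'$. Since $\lie g'/\lie p'$ is a compact Lie algebra, $\lie s\subseteq\lie p'$.

Let $x\in\lie r$, and write $x=r'+a'+c'$. The operator $\ad x$ maps $\lie r'$ into $\lie g$ and has real eigenvalues on $\lie g$. So it has real eigenvalues on $\lie r'$. By Lie's theorem applied to $\R a'+\lie r'$, the imaginary parts of these eigenvalues are those of $a'$. Thus $a'=0$.

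\paragraph{Step 3: The data agree.}
By Step 2, $\lie r/\lie z_0$ embeds in $\lie r'/\lie z_0'$, and by \eqref{eq:dimX} the dimensions are equal. Hence $\lie p+\lie c'=\lie p'+\lie c'$.

Write this sum as $\lie p'\oplus\lie e'$, where $\lie e'$ is an ideal of $\lie c'$ complementary to $\lie z_0'$. The projection $\lie p\to\lie e'$ kills $\lie s$. Its image is then a solvable subalgebra of a compact algebra, hence abelian. So the other projection $\pi\colon\lie p\to\lie p'$ is the identity on $[\lie p,\lie p]$. It induces an isomorphism $\lie p/\lie z_0\to\lie p'/\lie z_0'$.

Since $\lie z_0\subseteq[\lie p,\lie p]$, the map $\pi$ is injective. Since $\pi(\lie p)+\lie z_0'=\lie p'$ with $\lie z_0'$ central, we have $\lie z_0'\subseteq[\lie p',\lie p']=[\pi\lie p,\pi\lie p]$, and so $\pi$ is surjective.

Now $\pi$ is the identity modulo $\lie c'\subseteq\lie l'$, so it carries $\lie j=\lie p\cap\lie l'$ to $\lie j'$. It is the identity on $\lie j_0$, so $\rho$ and $\rho'$ agree on $J_0$. Thus $C'$ commutes with $\rho(J_0)$, and maximality of $\D$ gives $C=C'$. The data are isomorphic. Hence $\dim G=\dim G'$ and $G=G'$.
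\end{proof}

\section{Lattices}\label{sec:lattices}

\subsection{The criterion}

Fix a datum, and put $G=G(\D)$. Let $\lie t=Z(\lie c)$, with integral lattice $\lie t_\Z$. Inside $\lie g$, put $\lie r^+=\lie r+\lie t$ and $\lie p^+=\lie s\ltimes\lie r^+$. Thus $\lie p^+=\lie p\oplus\lie t_1$ for a complement $\lie t_1$ of $\lie z_0$ in $\lie t$.

For each simple ideal $\lie s_i$ of Hermitian type, choose $h_i$ spanning $Z(\ks)\cap\lie s_i$ with $\exp h_i$ central in $P$. Choose $v_i=h_i+z_i\in\lie j$ with $z_i$ central, and define the \emph{period}
\[
\zeta_i=z_i-\rho(v_i)\in Z(\lie g).
\]
It does not depend on the choice of $z_i$, and changing $h_i$ multiplies it by a rational number. If $F$ is a point, then $\zeta_i=\zeta(h_i)$.

We recall the nilshadow of $\lie r^+$ \cite{Aus}. The Zariski closure of $\Ad R^+$ in $\op{GL}(\lie r^+)$ is a split solvable group. By (F2), it has a maximal torus $\mathbf D$ commuting with $\lie s$ and $A$. Let $\phi(x)$ be the component of $\ad x$ in $\op{Lie}\mathbf D$, taken along the unipotent radical. The kernel of $\phi$ is the nilradical $\lie n$, and $\lie s$, $A$ and $\mathbf D$ act trivially on $\lie r^+/\lie n$. The \emph{nilshadow} $\lie u$ is the vector space $\lie r^+$ with the nilpotent bracket
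\[
[x,y]-\phi(x)y+\phi(y)x .
\]
The groups $\tilde S$, $A$ and $D=\mathbf D(\R)^0$ act on it by automorphisms, and $R^+=\{u\,e^{\phi(\log u)}:u\in U\}\subseteq U\rtimes D$.

The pair $(\lie u,\phi)$ determines $\lie r^+$. Conversely, all maximal tori commuting with $\lie s$ are conjugate by automorphisms of $\lie r^+$ that commute with $\lie s$ and fix the center. So any of them may be used in the next definition.

\begin{defn}[\textbf{Rational structures}]\label{def:rational}
A \emph{rational structure} on $\D$ consists of:
\begin{enumerate}
\item[(R1)] a $\Q$-form $\lie u_\Q$ of $\lie u$ that contains $\lie t_\Z$ and in which $\lie n$ is rational;
\item[(R2)] a connected semisimple $\Q$-subgroup $\mathbf H\subseteq\op{Aut}\lie u$ such that $\mathbf H(\R)^0$ is the almost direct product of the image of $\tilde S$ and a compact group;
\item[(R3)] a full lattice $\Lambda\subset\lie u_\Q/\lie n_\Q$ and a homomorphism $\theta\colon\Lambda\to\op{Aut}\lie u_\Q$, whose values are semisimple, commute with $\mathbf H$ and preserve a common lattice in $\lie u_\Q$, such that $e^{\phi(\xi)}$ is the hyperbolic part of $\theta(\xi)$ for all $\xi\in\Lambda$.
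\end{enumerate}
We require that $\mathbf H$ and $\theta(\Lambda)$ act trivially on $\lie u/\lie n$, on $\lie t$, and on all periods. An ideal $\lie s_i\cong\lie{sl}_2\R$ is \emph{free} if it acts trivially on $\lie u$, or if its image is the Lie algebra of a $\Q$-split normal $\Q$-subgroup of $\mathbf H$.
\end{defn}

\begin{thm}[\textbf{Existence of lattices}]\label{thm:lattice}
\begin{enumerate}
\item[(i)] $M(\D)$ is a model geometry if and only if $\D$ has a rational structure with $\zeta_i\in\lie u_\Q$ whenever $\lie s_i$ is not free.
\item[(ii)] $M(\D)$ has compact quotients if and only if $\D$ has a rational structure with $\mathbf H$ anisotropic over $\Q$ and with $\zeta_i\in\lie u_\Q$ for all $i$.
\end{enumerate}
\end{thm}

The free ideals are exceptional because of the following lemma.

\begin{lemma}\label{lem:center}
Let $S'$ be an adjoint semisimple group without compact factors. Let $\Sigma$ be a lattice in $\tilde S'$ that contains a finite-index subgroup of the center and has irreducible image $\bar\Sigma\subset S'$. Then every homomorphism $\chi\colon\Sigma\to\R$ vanishes on $\Sigma\cap Z(\tilde S')$, unless $S'=\op{PSL}(2,\R)$ and $\bar\Sigma$ is not uniform.
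\end{lemma}
\begin{proof}
We may assume $\bar\Sigma$ is torsion-free. If $\chi$ is nonzero on the center, it defines a nonzero class in $\op{Hom}(\pi_1S',\R)=H^2_c(S';\R)$ whose restriction to $\bar\Sigma$ vanishes. This class is represented by a nonzero combination $\omega$ of the K\"ahler forms of the Hermitian factors, and it is bounded \cite{GuW}. Thus $\omega$ is exact on the locally symmetric space of $\bar\Sigma$.

If $\bar\Sigma$ is uniform, this is impossible because $\omega$ is harmonic. Suppose $S'$ has rank at least $2$. Restriction of continuous bounded cohomology to a lattice is injective, and so is $H^2_b(\bar\Sigma;\R)\to H^2(\bar\Sigma;\R)$ by Burger and Monod \cite{BM}. This is again a contradiction.

There remains $S'=\op{PU}(m,1)$ with $m\geq2$. The quotient is then a projective variety minus finitely many points \cite{Mok}. It therefore contains a compact complex curve, over which $\omega$ has nonzero integral.
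\end{proof}

\subsection{Proof of the criterion}

\paragraph{Step 1: Reduction.}
Let $G^\sharp=P^+\rtimes A$, and let $G_1$ be its image in $G$. Then $G=G_1[C,C]$, and the two factors commute and have finite intersection. As $[C,C]$ is compact, $G$ has a lattice (or a uniform lattice) if and only if $G_1$ has one.

Let $E_0\subset P^+$ be the central subgroup generated by $\exp\lie t_\Z$ and the elements $\exp(h_i+\zeta_i)$. It acts trivially on $M$, because $\exp(h_i+\zeta_i)$ acts as conjugation by the central element $\exp v_i$. The stabilizer in $G^\sharp$ of the base point of $X$ is $J^+\times A$, where $\lie j^+=\lie j+\lie t$. A basis of $\lie t_\Z$ and the $h_i+\zeta_i$ form a basis of $Z(\lie j^+)$, so $E_0$ is cocompact in this stabilizer. Hence $E_0$ has finite index in the discrete kernel of $G^\sharp\to G_1$.

By Lemma~\ref{lem:free}, it remains to decide when $G^\sharp$ has a lattice, or a uniform lattice, containing a finite-index subgroup of $E_0$.

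\paragraph{Step 2: Sufficiency.}
Take a rational structure as in the theorem. Shrink $\Lambda$ so that the elliptic parts of the $\theta(\xi)$ generate a group with connected closure. Let $Q$ be the compact connected group generated by this closure and the compact factor $Q_H$ of $\mathbf H(\R)^0$.

The group $Q$ commutes with $\lie s$ and $\phi(\lie u)$ and is trivial on $\lie u/\lie n$. So it lies in the group $\mathcal A$ of automorphisms of $\lie p^+$ that fix $\lie s$, $\lie t$ and the periods, or equivalently fix $\lie s+\lie j+\lie t$. Passing to $\lie p^+/\lie t_1=\lie p$ maps $\mathcal A$ onto the group used to define $A$, with unipotent kernel. So $A$ is a maximal compact connected subgroup of $\mathcal A$, and $Q$ is conjugate into it. Since $\mathcal A$ fixes $E_0$, it suffices to find the lattice in $P^+\rtimes Q$.

Choose a $\theta(\Lambda)$-invariant lattice in $\lie u_\Q$ whose image in $\lie u/\lie n$ lies in $\Lambda$. Let $H_\Z$ be its stabilizer in $\mathbf H(\R)^0$, and let $U_\Z\subset U$ be the lattice generated by its exponentials. Write $\bar u\in\Lambda$ for the class of $u\in U_\Z$. Then
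\[
\Delta=\{u\,\theta(\bar u):u\in U_\Z\}
\]
is a subgroup of $R^+\rtimes Q$ normalized by $H_\Z$. It meets $N$ in a lattice and has discrete cocompact image in $(\lie u/\lie n)\times Q$. So it is a uniform lattice in $R^+\rtimes Q$.

Write $\tilde S=\tilde S_1\times\tilde S_2$, where $\tilde S_2$ is the product of the factors acting trivially on $\lie u$. Let $\Theta\subset\tilde S\times Q_H$ be the product of the preimage of $H_\Z$ in $\tilde S_1\times Q_H$ and a uniform lattice of $\tilde S_2$ containing the center. By (F5), $\Delta\Theta$ is a lattice in $P^+\rtimes Q$, and it is uniform if $\mathbf H$ is anisotropic. It contains each $\exp h_i$, and it contains a power of $\exp y$ for each $y\in\lie u_\Q\cap\lie n$. If all periods are rational, it therefore contains a finite-index subgroup of $E_0$. This proves sufficiency in (ii).

For (i), use non-uniform lattices in the free factors of $\tilde S_2$. After passing to finite index, each free ideal $\lie s_i$ contributes a direct factor $\Phi_i\times\langle\exp mh_i\rangle$ to $\Theta$, where $\Phi_i$ is a free group. Replace the generator $\exp mh_i$ by $\exp m(h_i+\zeta_i)$. As $\exp\zeta_i$ is central, this changes neither the image of $\Delta\Theta$ in $\tilde S$ nor its intersection with $R^+\rtimes Q$. The new group is the required lattice.

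\paragraph{Step 3: Necessity; the rational form.}
Let $\Gamma\supseteq E_0$ be a lattice in $G^\sharp$. We regard $G^\sharp$ as a normal subgroup of $U\rtimes(\tilde S\times A\times D)$, which acts on $\lie u$ by conjugation. Passing to finite index while keeping $E_0$, assume that $\Ad\Gamma$ is torsion-free and that the Zariski closure $\mathbf G$ of the image of $\Gamma$ in $\op{Aut}\lie u$ is connected.

By (F3), $\Delta=\Gamma\cap(R^+\rtimes A)$ is a virtually polycyclic uniform lattice, and $\Sigma=\Gamma/\Delta$ is a lattice in $\tilde S$. Torsion in $\Delta$ would be central, and the center of $R^+\rtimes A$ lies in $R^+$. So $\Delta$ is torsion-free. It acts properly and cocompactly on $R^+$, so its Hirsch length is $\dim U$.

Let $\boldsymbol\Delta$ be the Zariski closure of $\Delta$ in $U\rtimes\mathbf DA$. It contains $R^+$ by Lemma~\ref{lem:density}. If $x\in\lie r^+$ is fixed by $D$, then $x=(x-\phi(x))+\phi(x)$ is its Jordan decomposition. Such $x$ span $\lie r^+$ modulo $\lie n$, so $\boldsymbol\Delta\supseteq U$. Thus $\boldsymbol\Delta=U\rtimes\mathbf T$, where $\mathbf T\subseteq\mathbf DA$ consists of semisimple elements and acts faithfully on $U$. By (F4), $\boldsymbol\Delta$ is the algebraic hull of $\Delta$. This gives a $\Q$-form $\lie u_\Q$ preserved by $\Gamma$.

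Since $\Delta$ is virtually integral, its image in $\mathbf T$ is discrete. This is its image in $(R^+\rtimes A)/N=(\lie u/\lie n)\times A$. Hence $\Delta\cap N$ is a lattice in $N$, and $\lie n$ is rational. Also $\exp\lie t_\Z\subset\Delta\cap U$. This gives (R1).

\paragraph{Step 4: Necessity; the groups $\mathbf H$ and $\theta(\Lambda)$.}
The $\Q$-group $\mathbf G$ contains $\Ad U$. By Lemma~\ref{lem:density} it contains the image of $\tilde S$. So $\mathbf G=\Ad U\rtimes\mathbf L$, where $\mathbf L$ is a reductive subgroup of the Zariski closure of the image of $\tilde S\times A\times D$. By (F2), we may conjugate $\Gamma$ by an element of $U$ so that $\mathbf L$ is defined over $\Q$. This does not move $E_0$. Then $\mathbf H=[\mathbf L,\mathbf L]$ satisfies (R2), and $\mathbf L$ is trivial on $\lie u/\lie n$ and on $Z(\lie g)$.

The group $\Gamma$ preserves a lattice in $\lie n_\Q$ and is trivial on $\lie u/\lie n$. So it preserves a lattice in every composition factor of the $\mathbf G$-module $\lie u_\Q$. The sum of these factors is $\lie u_\Q$ as an $\mathbf L$-module. Therefore the projection of $\Gamma$ to $\mathbf L$ preserves a lattice in $\lie u_\Q$.

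The torus $\mathbf T^0$ is normal in $\mathbf L$, hence central. A finite-index subgroup of $\Delta/(\Delta\cap N)\subset(U/N)\times\mathbf T$ lies in $(U/N)\times\mathbf T^0$ and is the graph of a homomorphism $\theta$ on a lattice $\Lambda\subset\lie u/\lie n$. This lattice is rational, since it consists of unipotent parts of rational points. As $\theta(\xi)\in e^{\phi(\xi)}A$, we obtain (R3).

Let $\bar\Sigma$ be the image of $\Sigma$ in the adjoint group of $\lie s$. It is a lattice, since $\Sigma$ contains the $\exp h_i$. Its projection to the factors acting nontrivially on $\lie u$ lies virtually in the arithmetic lattice defined by $\mathbf H$. So this projection is discrete and commensurable with that lattice. Hence each irreducible factor of $\bar\Sigma$ either acts trivially on $\lie u$ or comes from a $\Q$-simple factor of $\mathbf H$.

If $\Gamma$ is uniform, (F5) now shows that $\mathbf H$ is anisotropic. If an irreducible factor of $\bar\Sigma$ is a non-uniform lattice in $\op{PSL}(2,\R)$ acting nontrivially, then the corresponding $\Q$-simple group is isotropic. It therefore has no compact real factor, and it is the split form. So every non-uniform irreducible factor lying in $\op{PSL}(2,\R)$ belongs to a free ideal.

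\paragraph{Step 5: Necessity; the periods.}
Let $W$ be the space of $\mathbf L$-fixed vectors in $Z(\lie u)$, and let $\pi\colon Z(\lie u)\to W$ be the $\mathbf L$-invariant projection. Both are defined over $\Q$. Write $\gamma\in\Gamma$ as $ul$, with $u\in U$ and $l\in\tilde S\times A\times D$. Both $\Ad u$ and the action of $l$ on $\lie u$ are rational. So $u=qw$ with $q\in U(\Q)$ and $w\in Z(U)$, and $w$ is unique up to rational points. The formula $c(\gamma)=\pi(\log w)$ defines a homomorphism $c\colon\Gamma\to W/W_\Q$.

Suppose $\gamma\in\Delta$. Then $wl=q^{-1}\gamma$ is a rational point of $\boldsymbol\Delta$, and $l$ is semisimple. The unipotent part of $wl$ is the $l$-fixed component of $w$, which is therefore rational. This component has the same image under $\pi$ as $w$, so $c(\gamma)=0$.

Thus $c$ is a homomorphism from $\Sigma$ to a $\Q$-vector space, and $c(\exp h_i)$ is the class of $\zeta_i$. By Lemma~\ref{lem:center}, applied to the irreducible factors of $\Sigma$, the period $\zeta_i$ is rational unless $\lie s_i$ carries a non-uniform lattice of $\op{PSL}(2,\R)$ as an irreducible factor. In that case $\lie s_i$ is free and $\Gamma$ is not uniform. This proves Theorem~\ref{thm:lattice}. \qed

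\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Proposition~\ref{prop:normal}, every maximal model geometry comes from a maximal datum. Conversely, let $\D$ be maximal with $M(\D)$ a model. A maximal geometry containing $M(\D)$ has the form $M(\D')$, so $M(\D)$ is itself maximal by Proposition~\ref{prop:compare}. The same proposition and Lemma~\ref{lem:construction}(c) show that the geometry and the datum determine each other. Theorem~\ref{thm:lattice} gives the rest.
\end{proof}

Geng's uncountable families therefore have a single source in all dimensions.

\begin{cor}
Only countably many maximal geometries have compact quotients. Only countably many maximal model geometries have no ideal $\lie{sl}_2\R$ in $\lie s$.
\end{cor}
\begin{proof}
In both cases all periods can be taken rational. There are countably many choices for $\lie s$, the rational structure, $\lie t_\Z$ and the periods, and so countably many pairs $(G^\sharp,E_0)$. The group $G$ is the quotient of $G^\sharp\times\widetilde{[C,C]}$ by a central subgroup containing $E_0$ with finite index, which leaves countably many groups. Each has countably many conjugacy classes of compact subgroups.
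\end{proof}

\section{Solvable geometries through dimension 6}\label{sec:solv}

Here $\lie s=0$, $F$ is a point, and $n=\dim\lie r\leq6$. By Theorem~\ref{thm:all}, we must find the split algebras $\lie r$ that admit $\lie u_\Q$ and $\theta$ as in (R1) and (R3). All of them give compact quotients.

If $\phi=0$, we obtain the nilpotent algebras with a rational form. Every real nilpotent Lie algebra of dimension at most $6$ has one. There are $9$ in dimension $5$ and $34$ in dimension $6$ \cite{dG}.

Assume $\phi\neq0$, and put $k=\dim\lie u/\lie n$. Shrink $\Lambda$ so that the Zariski closure of $\theta(\Lambda)$ is a torus. Write $\lie u_\Q=\lie u_0\oplus\lie w$, where $\lie u_0$ is the fixed subalgebra and $\lie w\subseteq\lie n$ is the invariant complement. Put $d=\dim\lie w$.

On each irreducible summand of $\lie w$, the group $\Lambda$ acts through units of norm $1$ in a number field, and these are not all roots of unity. So the summand has dimension at least $2$, and $\phi$ is nonzero on it by Kronecker's theorem. Since $\lie u_0$ maps onto $\lie u/\lie n$, we have $2\leq d\leq n-k\leq5$. In particular $\lie w$ has at most two irreducible summands.

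\begin{lemma}
We have $[\lie w,\lie w]\subseteq\lie u_0\cap\lie n$ in $\lie u$. Also $[\lie u_0,\lie w]=0$, unless $\lie w$ is the sum of two isomorphic $2$-dimensional modules.
\end{lemma}
\begin{proof}
In the exceptional case the weights of the torus on $\lie w$ are $\chi^{\pm1}$. Those on $\Lambda^2\lie w$ are $1$ and $\chi^{\pm2}$, and the first claim follows.

Otherwise each summand $\lie w_i$ occurs in exactly one layer of the lower central series, and brackets with $\lie w_i$ lie in deeper layers. So $[\lie u_0,\lie w_i]=0$, and $[\lie w_i,\lie w_j]$ has no component in $\lie w_i$ or $\lie w_j$. It remains to exclude a component of $[\lie w_1,\lie w_1]$ in $\lie w_2$. If $\dim\lie w_1=2$, then $\Lambda^2\lie w_1$ is trivial. If $\dim\lie w_1=3$, then $\Lambda^2\lie w_1\cong\lie w_1^*$ is irreducible, while $\dim\lie w_2=2$.
\end{proof}

Write $\omega\colon\Lambda^2\lie w\to\lie u_0\cap\lie n$ for the bracket. In the cases below, normal forms are taken over $\R$.

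One degeneration can be set aside first. Suppose $k=1$ and $\phi$ has a zero weight on $\lie w$. A unit with a conjugate on the unit circle has a reciprocal minimal polynomial. Here that polynomial has even degree greater than $2$, so $\lie w$ is irreducible of dimension $4$, with weights proportional to $(1,-1,0,0)$. The form $\omega$ is zero or nondegenerate. Accordingly $\lie r$ is the algebra of $\Sol^3\times\Euc^{n-3}$, or the entry $(\lie n_3\oplus\R,x_4^*,x_3)$ of 8(a). Both arise in Case 1, so we exclude this degeneration from now on.

\paragraph{Case 1: $d=2$.}
Here $k=1$, and $\phi(u)$ acts on weight vectors $e_\pm$ by $\pm\ell(u)$. The element $z=[e_+,e_-]$ lies in $\ker\ell$, and it is central by the Jacobi identity. So $\lie r$ is given by a nilpotent algebra $\lie u_0$ of dimension $n-2$, a nonzero character $\ell$, and a vector $z\in Z(\lie u_0)\cap\ker\ell$ up to scale.

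For abelian $\lie u_0$ and for $\lie n_3$, all nonzero characters are equivalent under automorphisms. For $\lie n_3\oplus\R$ there are two classes, according to whether $\ell$ vanishes on the center. For $\lie n_4$ there are two classes, according to whether $\ell$ vanishes on the characteristic ideal $\langle x_2,x_3,x_4\rangle$. Once $\ell$ is fixed, there are at most three classes of $z$: zero, a nonzero element of $[\lie u_0,\lie u_0]$, and an element outside it. For $n=6$ this gives the eleven entries of 8(a). For $n\leq5$ it gives
\[
\Sol^3\times\Euc^{n-3},\qquad\Sol^4_1\times\Euc^{n-4},\qquad A^{-1}_{5,8},\qquad A^0_{5,20}.
\]
All are realized by $\lie w=\Q(\sqrt2)$, with $\theta$ generated by the unit $3+2\sqrt2$ and $\omega(u,v)=\op{Tr}(\sqrt2\,u\bar v)z$. The scale of $\ell$ is absorbed by a diagonal automorphism of $\lie u_0$.

\paragraph{Case 2: $d=3$.}
The module $\Lambda^2\lie w\cong\lie w^*$ has no fixed vector, so $\omega=0$ and $\lie r=\lie u_0\ltimes_\phi\R^3$. The image of $\phi$ is an admissible line or the space of all traceless diagonal matrices. The algebra $\lie u_0$ is abelian or $\lie n_3$, and the surjection $\phi$ is unique up to automorphisms of $\lie u_0$. Every choice is realized by units of a cubic field, which is totally real when $k=2$. This gives 8(b), and for $n\leq5$ it gives $\Sol(\lambda)\times\Euc^{n-4}$ and $A^{-1,-1}_{5,33}$.

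\paragraph{Case 3: $d\geq4$, with $\lie u_0$ acting trivially and $\omega=0$.}
This includes all cases with $d=5$, and all cases with $d=4$ and $k=2$, because then $\lie u_0\cap\lie n=0$ and $\lie w$ has no repeated summand. The algebra $\lie u_0$ is abelian, having dimension at most $2$.

If $k=1$, we get $\Sol(\lambda)\times\Euc^{n-d-1}$. Every admissible $\lambda$ is realized, by a semisimple integer matrix. If $k=2$ and $\lie w$ is irreducible, we get $\R^4\rtimes\Pi$ as in 8(c). The field then has signature $(4,0)$ or $(2,1)$, so no coordinate vanishes on $\Pi$. If $k=2$ and $\lie w$ is reducible, we get $\Sol^3\times\Sol^3$. This is already in the family, from the units $1+\sqrt2$ and $2+\sqrt3$ of $\Q(\sqrt2,\sqrt3)$. We have obtained 8(c).

\paragraph{Case 4: $d=4$, with $\lie u_0$ acting trivially and $\omega\neq0$.}
Now $n=6$, $k=1$, and $\lie u_0=\langle x,z\rangle$ with $z$ a rational vector spanning $\lie u_0\cap\lie n$. The form $\omega$ pairs opposite weights.

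If $\omega$ is degenerate, then its kernel and an invariant complement are rational planes, each acted on by a real quadratic unit. This is the second family of 8(d), and any pair of units can be used after squaring.

If $\omega$ is nondegenerate, we get the first family. Conversely, let $(1,-1,\mu,-\mu)$ be admissible with $\mu<1$. The roots have distinct moduli, so they are real, and their squares are the roots of a reciprocal integer quartic $g$. On $\Q[t]/(g)$, with involution $\bar t=t^{-1}$, multiplication by $t$ preserves the symplectic form $\op{Tr}((t-\bar t)u\bar v)$. For $\mu=1$, use two copies of $\Q(\sqrt2)$.

\paragraph{Case 5: $\lie u_0$ acts nontrivially on $\lie w$.}
Then $k=1$ and $\lie w=\mathbb K^2$ for a real quadratic field $\mathbb K$, with $\Lambda$ acting by scalars. The algebra $\lie u_0$ acts by nilpotent $\mathbb K$-linear maps. So in a suitable basis $y\in\lie u_0$ acts by $\nu(y)\eta$, where $\nu(y)\in\mathbb K$ and $\eta(u_1,u_2)=(0,u_1)$. Over $\R$ this reads $[y,e_\pm]=\nu_\pm(y)f_\pm$. For rational $y$, the numbers $\nu_\pm(y)$ are conjugate, so they vanish together. For $n=5$ we therefore get only $A^{-1}_{5,15}$.

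For $n=6$, write $\lie u_0=\langle x,z\rangle$ as in Case 4, and regard $\omega$ as a scalar form.

Suppose $\nu(z)=0$, and normalize $[x,e_\pm]=f_\pm$ in $\lie u$. Invariance of $\omega$ under $x$ gives $\omega(f_+,f_-)=0$ and $\omega(e_+,f_-)=\omega(e_-,f_+)$. If this common value is nonzero, we scale it to $1$ and remove $\omega(e_+,e_-)$ by adding a multiple of $f_+$ to $e_+$. If it is zero, we scale $\omega(e_+,e_-)$ to $0$ or $1$. These are the three entries of 8(e) with $b=0$.

Suppose $\nu(z)\neq0$, and normalize $[z,e_\pm]=f_\pm$. The Jacobi identity for $e_\pm$, $f_\pm$ and a vector of the opposite weight shows that $f_\pm\in\ker\omega$. Subtracting a multiple of $z$ from $x$ makes $a_-=0$. Rescaling $z$ and the $f_\pm$ makes $a_+\in\{0,1\}$. Rescaling $e_+$ and $f_+$ makes $[e_+,e_-]\in\{0,z\}$. These are the four entries with $b=1$.

All seven are realized over $\mathbb K=\Q(\sqrt2)$. Take $(\nu(x),\nu(z))=(1,0)$, $(0,1)$ or $(\sqrt2,1)$, with $\omega=0$ or $\omega=\op{Tr}(\sqrt2\,u_1\bar v_1)$. For the last entry take $(1,0)$ with $\omega=\op{Tr}(u_1\bar v_2-u_2\bar v_1)$.

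\paragraph{Distinctness.}
In Cases 1--5, $\lie w\otimes\R$ is the sum of the nonzero weight spaces of $\phi$. Hence $d$, $k$, the weights, the algebra $\lie u_0$, the form $\omega$, and the action of $\lie u_0$ are invariants of $\lie r$. They separate the entries of item 8. In 8(e), the entries $(0,0,1)$ and $(1,0,1)$ are separated by the dimension of the image of $\lie u_0$ in $\op{End}\lie w$.

\section{The remaining geometries through dimension 6}\label{sec:rest}

\subsection{Contractible geometries}\label{sec:contractible}

We now list the triples $(\lie s,\lie r,\zeta)$ with $\lie s\neq0$ and $\dim B+\dim\lie r\leq6$. By Cartan's classification, the irreducible factors of $B$ are among
\[
\Hyp^m\ (2\leq m\leq6),\quad\mathbb{CH}^2,\quad\mathbb{CH}^3,\quad\op{SL}(3,\R)/\op{SO}(3),\quad\op{Sp}(4,\R)/\op{U}(2).
\]
The Hermitian ones are $\Hyp^2$, $\mathbb{CH}^2$, $\mathbb{CH}^3$ and the last.

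\paragraph{Case 1: $\lie s$ acts trivially on $\lie r$.}
By Theorem~\ref{thm:lattice}, $\lie r$ occurs in Section~\ref{sec:solv}. So $R$ is one of
\[
\Euc^m,\quad\Heis_3,\quad\Sol^3,\quad\Heis_3\times\Euc,\quad\Nil^4,\quad\Sol^3\times\Euc,\quad\Sol^4_1,\quad\Sol(\lambda)\ (d=3).
\]
If $\zeta=0$, we get the products $B\times R$ of item 4. Assume $\zeta\neq0$.

If $B=\Hyp^2$, then $\zeta$ is a nonzero central vector of $\lie r$. For the algebras above there are at most two orbits of such vectors. A vector outside $[\lie r,\lie r]$ spans a direct factor, and gives the product of $\SLc$ with the complementary factor. A vector in $[\lie r,\lie r]$ gives $R\times_\R\SLc$. This occurs for $R=\Heis_3$, $\Heis_3\times\R$, $\Nil^4$ and $\Sol^4_1$.

Otherwise $\dim B\geq4$ and $\lie r$ is abelian. For $B=\mathbb{CH}^2$ we get $\widetilde{\op{U}(2,1)/\op{U}(2)}$ and its product with $\Euc$. For $B=\Hyp^2\times\Hyp^3$ we get $\SLc\times\Hyp^3$. For $B=\Hyp^2\times\Hyp^2$, a map $\zeta$ of rank $2$ gives $\SLc\times\SLc$. A map of rank $1$ can be normalized, by sign changes and exchange of factors, to $\zeta_1=\alpha\zeta_2$ with $0\leq\alpha\leq1$. This gives $\SLc\times\Hyp^2$ for $\alpha=0$ and $\SLc\times_\alpha\SLc$ otherwise, together with their products with $\Euc$.

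We have obtained item 5. In each case the periods can be made rational, except when $\alpha$ is irrational. In that case both ideals are free, so the geometry is a model without compact quotients.

\paragraph{Case 2: $\lie s$ acts nontrivially on $\lie r$.}
The smallest nontrivial real representation of $\lie{sl}_2\C$ has dimension $4$, and $\lie{sl}_2\R$ is the only simple algebra that acts on $\R^2$. So the acting ideal is $\lie{sl}_2\R$. If there is a second ideal, we get $\F^4\times\Hyp^2$. Assume now that $\lie s=\lie{sl}_2\R$, so that $\dim\lie r\leq4$. Write $W_m$ for the irreducible module of dimension $m$.

All multiplicities in $\lie u$ are at most $2$, so no compact semisimple algebra commutes with $\lie s$. Hence $\mathbf H$ has Lie algebra $\lie s$, and the isotypic components are rational. Suppose $\lie u/\lie n\neq0$. Then $\lie n$ is $W_2$, $W_3$ or $W_2\oplus W_1$. On each summand $\theta$ acts by rational units, which forces $\phi=0$, a contradiction. So $\lie r$ is nilpotent.

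The algebra $\lie n_4$ has a solvable automorphism group. So $\lie r$ is abelian, or it is $\lie n_3\oplus\R^m$ with the standard action. The possibilities are as follows.
\[
\begin{array}{l|lll}
\lie r&\zeta=0&\zeta_1\notin[\lie r,\lie r]&0\neq\zeta_1\in[\lie r,\lie r]\\ \hline
W_2\oplus\R^m\ (m\leq2)&\F^4\times\Euc^m&(\R^2\rtimes\SLc)\times\Euc^{m-1}&\\
\lie n_3\oplus\R^m\ (m\leq1)&\F^5_0\times\Euc^m&\Heis_3\rtimes\SLc&\F^5_{\pm1}\times\Euc^m\\
W_3\oplus\R^m\ (m\leq1)&T^1\Euc^{1,2}\times\Euc^m&\R^3\rtimes\SLc&\\
W_4,\ W_2\oplus W_2&R\rtimes\op{SL}_2/\op{SO}(2)&&
\end{array}
\]
The middle column requires $m\geq1$. Each of its entries is a single orbit, since $\zeta_1$ spans a direct factor.

For the last column, an automorphism of $\lie p$ that preserves $\lie s$ and $\ks$ acts on $W_2$ by some $g\in\op{GL}(2,\R)$ normalizing $\op{SO}(2)$. It acts on $\lie s$ by conjugation by $g$, and on $[\lie r,\lie r]=\R c$ by $\det g$. So it sends $h+ac$ to $\pm(h+a|\det g|\,c)$. There are thus exactly two orbits with $a\neq0$.

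Every entry is a model: take $\mathbf H$ split, so that $\lie s$ is free. For compact quotients, $\mathbf H$ must be isogenous to the norm-one group of a quaternion division algebra. For such a group, an absolutely irreducible module of even dimension is not defined over $\Q$, while $W_3$ and $W_2\oplus W_2$ are; they are the pure quaternions and the algebra itself. This separates 6(a) from 6(b).

\subsection{Compact geometries}

For compact geometries Theorem~\ref{thm:all} gives no information, so we argue directly. Put $L_{a,b}=L(a;1)\times_{S^1}L(b;1)$ for coprime $0<a\leq b$. This is the quotient of $\op{SU}(2)^2$ by a circle of slope $a/b$, with group locally $\op{SU}(2)^2\times S^1$.

\begin{lemma}\label{lem:compact}
The compact maximal geometries of dimension at most $6$ are $S^m$ for $2\leq m\leq6$, $\mathbb{CP}^2$, $\mathbb{CP}^3$, $\op{SU}(3)/\op{SO}(3)$, $\op{SU}(3)/T^2$, $\op{SO}(5)/(\op{SO}(3)\times\op{SO}(2))$, the $L_{a,b}$, and the products of these.
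\end{lemma}
\begin{proof}
We argue by induction on the dimension $n$. Since $M=G/K$ is simply connected, $[G,G]$ is transitive. Let $\lie g_1$ be a simple ideal, and put $\lie k_1=\lie k\cap\lie g_1$. The proper subalgebras of codimension at most $6$ in compact simple Lie algebras are
\begin{gather*}
0,\ \lie u_1\subset\lie{su}_2;\qquad
\lie t^2,\ \lie{su}_2,\ \lie{so}_3,\ \lie u_2\subset\lie{su}_3;\qquad
\lie{so}_4,\ \lie{so}_3\oplus\lie{so}_2,\ \lie u_2\subset\lie{so}_5;\\
\lie{so}_5,\ \lie u_3\subset\lie{so}_6;\qquad
\lie{su}_3\subset\lie{g}_2;\qquad
\lie{so}_6\subset\lie{so}_7 .
\end{gather*}
The projection of $\lie k$ to $\lie g_1$ normalizes $\lie k_1$. If $\lie k_1$ is its own normalizer, then $G_1/K_1$ splits off as a direct factor, and both factors are maximal. This excludes $\op{SO}(5)/\op{U}(2)$ and $\mathrm G_2/\op{SU}(3)$, which are subsumed by $\mathbb{CP}^3$ and $S^6$. The other self-normalizing pairs give spaces in the statement.

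If $(\lie g_1,\lie k_1)=(\lie{su}_3,\lie{su}_2)$, then the orbit space of $G_1$ is closed, simply connected and of dimension at most $1$. So it is a point, and $G\subseteq\op U(3)$ is not maximal on $S^5$.

There remains the case in which every simple ideal is $\lie{su}_2$ and meets $\lie k$ trivially. The orbit space of $G_1$ is a point, $S^2$ or $S^3$. So either $G_1$ is transitive, or its product with a second simple factor is. The rest of $G$ centralizes this transitive subgroup, and so acts by right translations. Hence $M$ is contained in $S^3$, some $L_{a,b}$, or $S^3\times S^3$, for $n=3,5,6$ respectively.

Finally, a listed space that was not maximal would be properly contained in another listed space. Their integral cohomology rings are distinct, except for $S^3\times S^2$ and the $L_{a,b}$. By dimension, the only possible proper inclusion is of $L_{a,b}$ in $S^3\times S^2$, giving $\lie{su}_2^2\oplus\R\subset\lie{su}_2^3$. Then $\lie{su}_2^2$ is a transitive sum of two ideals, one of which has orbits $S^2$. But both ideals have $3$-dimensional orbits in $L_{a,b}$. The slope distinguishes the $L_{a,b}$ from each other.
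\end{proof}

\subsection{Bundles with compact fiber}

Let $\D$ be a maximal datum in which both $F$ and $X$ have positive dimension. If $\rho(J_0)$ is trivial, then $\lie z_0=0$, and $M=X\times F$ is a product with $F$ as in Lemma~\ref{lem:compact}. It is a model, or has compact quotients, exactly when $X$ is or does. This gives item 2.

Otherwise $\lie j_0\neq0$. Then $\dim X\geq2$, so $2\leq\dim F\leq4$. The algebra $\rho(\lie j_0)$ is a nonzero ideal in the Lie algebra of the compact transitive group $C\rho(J_0)$. This group lies in the group of a geometry of Lemma~\ref{lem:compact}.

\paragraph{Case 1: $\dim F$ is even.}
The Euler characteristic of $F$ is positive, so the transitive group has finite center. Hence $\lie j_0$ is nonabelian and $\dim B\geq3$. It follows that $F=S^2$, $\rho(\lie j_0)=\lie{so}_3$, $C=1$ and $\lie z_0=0$. The base is $\Hyp^3$, $\Hyp^3\times\Euc$, $\Hyp^4$ or $\mathbb{CH}^2$. In each case $\rho$ is unique up to isomorphism of data. We get $T^1\Hyp^3$, $T^1\Hyp^3\times\Euc$, $\op{SO}(4,1)^0/\op U(2)$ and $\op{SU}(2,1)/T^2$. All have compact quotients by (F5).

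\paragraph{Case 2: $F=S^3$.}
The transitive group is $\op{SU}(2)$, $\op U(2)$ or $\op{SO}(4)$, and $\dim X\leq3$.

If $\lie j_0$ is nonabelian, then $X=\Hyp^3$, the group $J_0$ acts by left multiplication, and $C=\op{SU}(2)$ acts on the right. This is the geometry $\op{SL}(2,\C)$, which has compact quotients.

Otherwise $\rho(J_0)$ is a Hopf circle and $C=\op U(2)$. Suppose $\lie s=0$. Then $\lie z_0$ is a central line in $[\lie r,\lie r]$, and $\lie r=\lie r^+$ has dimension at most $4$. By Theorem~\ref{thm:lattice} and Section~\ref{sec:solv}, $R$ is $\Heis_3$, $\Heis_3\times\R$, $\Nil^4$ or $\Sol^4_1$. Automorphisms rescale $\lie z_0$ arbitrarily. So each $R$ gives one geometry $R\times_\R S^3$, and $\lie t_\Z$ can be made rational. These have compact quotients.

Suppose finally that $\lie s=\lie{sl}_2\R$. Then $\dim\lie r/\lie z_0\leq1$, so $\lie r$ is central in $\lie p$ and $\lie z_0=0$. Since $\lie j_0\neq0$, we have $\lie j=\ks$. The only remaining invariant is the speed $\alpha>0$ of the Hopf action. We get $\SLc\times_\alpha S^3$ and its product with $\Euc$. The ideal $\lie s$ is free, so these are models. The period is $\alpha$ times a nonzero rational vector of $\lie t$, so compact quotients exist exactly when $\alpha$ is rational. This completes item 3.

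\begin{proof}[Proof of Theorems~\ref{thm:six} and~\ref{thm:five}]
Sections~\ref{sec:solv} and~\ref{sec:rest} list, without repetition, all maximal data of dimension at most $6$ that satisfy Theorem~\ref{thm:lattice}(i). They also determine which satisfy (ii). By Theorem~\ref{thm:all}, the entries of dimension $6$ give Theorem~\ref{thm:six}. Its items 1--8 contain $8$, $27$, $7$, $21$, $10$, $11$, $34$ and $20$ individual geometries, and $0$, $2$, $1$, $1$, $1$, $0$, $0$ and $7$ families. In this count $\Sol^4_0$ belongs to the family $\Sol(\lambda)$.

In dimension $5$, the entries that are not products of lower-dimensional geometries are:
\begin{itemize}
\item the five spaces $\Euc^5$, $S^5$, $\Hyp^5$, $\op{SL}(3,\R)/\op{SO}(3)$ and $\op{SU}(3)/\op{SO}(3)$;
\item $T^1\Hyp^3$, $T^1\Euc^{1,2}$ and $\widetilde{\op U(2,1)/\op U(2)}$;
\item $\Heis_3\times_\R S^3$, $\Heis_3\times_\R\SLc$, $\SLc\times_\alpha S^3$, $\SLc\times_\alpha\SLc$ and $L_{a,b}$;
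\item $\R^2\rtimes\SLc$, $\F^5_0$, $\F^5_1$ and $\F^5_{-1}$;
\item the six indecomposable nilpotent groups;
\item $\Sol(\lambda)$ with $d=4$, which comprises Geng's three entries $A_{5,7}$, together with $A^{-1}_{5,8}$, $A^{-1}_{5,15}$, $A^0_{5,20}$ and $A^{-1,-1}_{5,33}$.
\end{itemize}
The products are those of \cite[Thm.~1.2(8)]{G1}. The two lists thus differ exactly as stated in Theorem~\ref{thm:five}.
\end{proof}

\section{Related work}\label{sec:related}

\paragraph{Earlier classifications.}
The closest work is Geng's \cite{G1,G2,G3}. The bundles $P\times_JF$ generalize his associated bundles. The uncountable families, and the fact that $\SLc\times_\alpha S^3$ has compact quotients only for rational $\alpha$, are due to him. Fibering a homogeneous space by means of a maximal compact subgroup goes back to Mostow \cite{Mos55}.

\paragraph{Maximality.}
For unimodular split solvable groups, the description of the largest group as $R\rtimes A$ is due to Gordon and Wilson \cite{GW}; see also Jablonski \cite{Jab}. Step 1 of Proposition~\ref{prop:normal} is a version of their modification of solvable groups. Proposition~\ref{prop:compare} treats an arbitrary Levi factor and compact fiber, in the presence of a lattice. Inclusions between compact transitive groups, which govern maximality of the datum, were studied by Onishchik \cite{Oni}. The spaces in Lemma~\ref{lem:compact} are well known.

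\paragraph{Lattices.}
For solvable groups, Theorem~\ref{thm:lattice} is a form of Auslander's criterion \cite{Aus}, and its proof rests on Mostow's algebraic hull. The general case adds the Levi factor and the periods. That only countably many simply connected Lie groups have lattices was shown by Winkelmann \cite{Win}.

Lattices in many solvable groups of dimensions $5$ and $6$ were studied by Bock \cite{Boc} and by Console and Macr\`i \cite{CM}, working from tables of Lie algebras. Several groups in item 8 appear there. Bock also records that the simply connected group $A^{-1,-1}_{5,9}$, without the extra circle, has no lattice. The question for geometries is different, since a lattice in $R\rtimes A$ need not come from a lattice in $R$.

\end{document}
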